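\documentclass[12pt]{amsart}

\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\Z{\mathbb{Z}}
\newcommand\kk{\Bbbk}
\newcommand\id{\mathrm{id}}
\newcommand\ve{\varepsilon}
\newcommand\fg{\mathfrak{g}}
\newcommand\fh{\mathfrak{h}}
\newcommand\fk{\mathfrak{k}}
\newcommand\fn{\mathfrak{n}}
\newcommand\fp{\mathfrak{p}}
\newcommand\fq{\mathfrak{q}}
\newcommand\fL{\mathfrak{L}}
\newcommand\hq{/\!/}
\newcommand\Weyl{\mathbf{A}}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

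\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{Graded Hopf algebras as abelian extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove that a connected graded Hopf algebra of finite Gelfand--Kirillov dimension in characteristic zero has a commutative normal Hopf subalgebra with cocommutative quotient.  The same holds for finite-dimensional connected graded Hopf algebras over any field.  In characteristic zero, we deduce that the algebra is a quotient of the enveloping algebra of a finite-dimensional nilpotent Lie algebra, so that its primitive quotients are Weyl algebras and are classified by coadjoint orbits.  Finally, we show that its Heisenberg double is a Weyl algebra.
\end{abstract}

\maketitle
\thispagestyle{empty}

\tableofcontents

%
\section{Introduction}
%

A Hopf algebra is an \emph{abelian extension} if it has a commutative normal Hopf subalgebra whose quotient is cocommutative.  Among connected graded Hopf algebras of finite Gelfand--Kirillov dimension in characteristic zero, the commutative ones are coordinate rings of unipotent groups, and the cocommutative ones are enveloping algebras of nilpotent Lie algebras.  Abelian extensions are the simplest way of combining these two classical families into Hopf algebras that belong to neither.  In the connected graded setting, they were classified in cohomological terms by Singer~\cite{Sin72}.

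The purpose of this paper is to show that there is no other way.  We prove that \emph{every} connected graded Hopf algebra of finite Gelfand--Kirillov dimension over a field of characteristic zero is an abelian extension, and that so is every finite-dimensional connected graded Hopf algebra over an arbitrary field (Theorem~\ref{theo:abelian}).

The problem of describing connected Hopf algebras of finite Gelfand--Kirillov dimension has been guided by the question of how close they are to enveloping algebras.  Over an algebraically closed field of characteristic zero, those of dimension at most four were classified in~\cite{Zhu13,WZZ15}, and all of them are isomorphic, as algebras, to enveloping algebras.  Brown, Gilmartin and Zhang~\cite{BGZ19} then found a connected graded example of dimension five that is not.  Zhou, Shen and Lu~\cite{ZSL20} proved that the connected graded ones are iterated Hopf Ore extensions, that is, they can be assembled by adjoining one variable at a time.  In another direction, Etingof and Gelaki~\cite{EG08} used quantization theory to translate the classification of connected Hopf algebras into that of Poisson prounipotent groups.  In positive characteristic, there are classifications in small dimension (see, for example,~\cite{NWW15}).  Theorem~\ref{theo:abelian} replaces a tower of Ore extensions by a single extension with classical kernel and cokernel, with no restriction on the dimension.

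An iterated Ore extension can have very complicated primitive quotients, so the result of~\cite{ZSL20} does not tell us whether the theory of Dixmier and Kirillov for nilpotent Lie algebras survives the loss of cocommutativity.  We settle this question in Section~\ref{sec:primitive}.  Although our Hopf algebras need not be enveloping algebras, it turns out that each of them is a \emph{quotient algebra} of the enveloping algebra of a finite-dimensional nilpotent Lie algebra.  Consequently, their primitive ideals are maximal, their primitive quotients are Weyl algebras (Theorem~\ref{theo:Weyl}), and the orbit method applies (Corollary~\ref{cor:orbit}).  In Section~\ref{sec:Heis}, the same reasoning identifies the Heisenberg double with a Weyl algebra.  We end, in Section~\ref{sec:examples}, with the example of~\cite{BGZ19} and an example showing that a growth condition is needed.

The proof of the main theorem takes place in the Drinfeld double, where the Hopf algebra and its dual play symmetric roles.  We enlarge an isotropic normal Hopf subalgebra of the double until it becomes Lagrangian.  This strategy is borrowed from the theory of nilpotent quadratic Lie algebras~\cite{Bor97} and of nilpotent modular categories~\cite{DGNO07}.  Here the grading enters twice.  A vacuum vector argument produces an invariant in each finite-dimensional graded module of the double, and homogeneity forces the invariant we need to come from just one of the two halves.  It is the second point that yields an extension of the Hopf algebra itself, rather than a statement about its category of modules.  Note that we make no claim about connected Hopf algebras without a grading.

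\subsection*{Notation}

We work over a field $\kk$.  The comultiplication, counit, and antipode of a Hopf algebra $H$ are $\Delta$, $\ve$, and $S$, and we use Sweedler notation $\Delta(a) = a_1 \otimes a_2$ with the summation sign omitted.  We let $H^+ = \ker \ve$, we let $P(H)$ be the Lie algebra of primitive elements, and we set $\ad(a)x = a_1 x S(a_2)$.  The $r$-th Weyl algebra is denoted $\Weyl_r$, with $\Weyl_0 = \kk$.

%
\section{Dual graded Hopf algebras} \label{sec:dual}
%

A \emph{connected graded Hopf algebra} is a Hopf algebra $H = \bigoplus_{m \ge 0} H_m$ whose structure maps preserve degree, with $H_0 = \kk$ and each $H_m$ finite-dimensional.  We use no sign rule, so the results of~\cite{MM65} apply after doubling degrees.  The antipode of $H$ is bijective, and any graded subbialgebra of $H$ is a Hopf subalgebra.  All Hopf subalgebras and Hopf ideals in this paper are graded.

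\begin{defin}[Small Hopf algebra]
  A connected graded Hopf algebra $H$ is \emph{small} if it is finite-dimensional, or if $\kk$ has characteristic zero and $\dim H_m$ is bounded by a polynomial in $m$.
\end{defin}

Smallness clearly passes to Hopf subalgebras, Hopf quotients, and graded duals.  The next two lemmas are well known.

\begin{lem} \label{lem:small}
  In characteristic zero, $H$ is small if and only if $n = \GK H$ is finite, and then the Hilbert series of $H$ has the form $\prod_{i=1}^n (1-t^{d_i})^{-1}$.  In any characteristic, if $H$ is small, then $H$ is finitely generated and $P(H)$ is finite-dimensional.
\end{lem}

\begin{proof}
  We may assume that the characteristic is zero.  The Hopf algebra $\gr H$ associated to the coradical filtration is commutative (see~\cite[Th.~11.2.5]{Swe69}).  By Leray's theorem (see~\cite[\S7]{MM65}), it is a polynomial algebra on bihomogeneous generators, which we can choose to include a basis of $P(H)$.  Let $n' \le \infty$ be their number, and let $d_i$ be their degrees for the grading inherited from $H$.  Then $H$ is generated by lifts of these elements, and has Hilbert series $\prod_i (1-t^{d_i})^{-1}$.  Thus $H$ is small if and only if $n'$ is finite.  We have $n' = \GK \gr H \le \GK H$, and the Hilbert series gives the reverse inequality when $n'$ is finite.
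\end{proof}

\begin{lem} \label{lem:central}
  A small Hopf algebra $H \ne \kk$ contains a nonzero homogeneous element that is both primitive and central.
\end{lem}

\begin{proof}
  The elements of lowest positive degree are primitive, so $P(H) \ne 0$.  Let $z$ be a nonzero homogeneous primitive element of maximal degree.  Suppose $a$ is homogeneous of positive degree and $z$ commutes with all elements of smaller degree.  Then
  \[
    \Delta([z,a]) = [z,a_1] \otimes a_2 + a_1 \otimes [z,a_2] = [z,a] \otimes 1 + 1 \otimes [z,a].
  \]
  Hence $[z,a]=0$ by maximality, and the lemma follows by induction.
\end{proof}

A Hopf subalgebra $X \subseteq H$ is \emph{normal} if $HX^+ = X^+H$.  In this case, we have the quotient map of Hopf algebras $\pi \colon H \to H \hq X = H/HX^+$.  By~\cite[\S4]{MM65}, there is a graded isomorphism
\begin{equation} \label{eq:free}
  H \cong (H \hq X) \otimes X
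\end{equation}
of left $H \hq X$-comodules and right $X$-modules, and similarly with left and right interchanged.  In particular,
\begin{equation} \label{eq:coinv}
  X = \{a \in H \mid \pi(a_1) \otimes a_2 = 1 \otimes a\} = \{a \in H \mid a_1 \otimes \pi(a_2) = a \otimes 1\}.
\end{equation}
In any Hopf algebra, we have
\begin{equation} \label{eq:ad}
  ax = (\ad(a_1)x)\, a_2, \qquad \Delta(\ad(a)x) = a_1 x_1 S(a_3) \otimes \ad(a_2) x_2.
\end{equation}
It follows that $X$ is normal if and only if it is stable under $\ad(H)$.  Indeed, normality implies stability by~\eqref{eq:coinv} and the second identity.  Stability implies $HX^+ \subseteq X^+H$ by the first identity, and applying $S$ gives the opposite inclusion.

From now on, $A$ is a connected graded Hopf algebra, and $B$ is its graded dual with the opposite multiplication.  Thus we have a pairing $\tau \colon A \times B \to \kk$, perfect in each degree, such that
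\begin{equation} \label{eq:pairing}
  \tau(aa',b) = \tau(a,b_1) \tau(a',b_2), \qquad \tau(a,bb') = \tau(a_2,b) \tau(a_1,b'),
\end{equation}
and $\tau(a,Sb) = \tau(S^{-1}a,b)$.  We place $B$ in nonpositive degrees.  For normal Hopf subalgebras $X \subseteq A$ and $W \subseteq B$, define
\[
  X^\perp = \{b \in B \mid \tau(AX^+,b) = 0\}, \qquad W^\perp = \{a \in A \mid \tau(a,BW^+) = 0\}.
\]
These are Hopf subalgebras, since they are annihilators of Hopf ideals.  They are dual, under $\tau$, to $A \hq X$ and $B \hq W$, respectively.

\begin{lem} \label{lem:perp}
  The maps $X \mapsto X^\perp$ and $W \mapsto W^\perp$ are mutually inverse, inclusion-reversing bijections between the normal Hopf subalgebras of $A$ and those of $B$.
\end{lem}

\begin{proof}
  When applied to $W \subseteq B$, the equalities~\eqref{eq:coinv} say that $W$ is the annihilator both of $(W^\perp)^+ A$ and of $A (W^\perp)^+$.  So these two graded subspaces coincide, and $W^{\perp\perp} = W$.  The argument for $X$ is the same.
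\end{proof}

%
\section{The Drinfeld double} \label{sec:double}
%

We use the following form of the Drinfeld double (see~\cite{DT94}).

\begin{defin}[Drinfeld double]
  The \emph{Drinfeld double} $D$ of $A$ is the Hopf algebra that contains $A$ and $B$ as Hopf subalgebras, such that multiplication $A \otimes B \to D$ is an isomorphism of coalgebras and
  \begin{equation} \label{eq:cross}
    ba = \tau(a_1,b_1)\, a_2 b_2\, \tau(Sa_3,b_3), \quad a \in A,\ b \in B.
  \end{equation}
  It is $\Z$-graded, with $A^+$ in positive degrees and $B^+$ in negative degrees.
\end{defin}

\begin{rem} \label{rem:symmetry}
  The pairing $\tau'(b,a) = \tau(Sa,b)$ satisfies~\eqref{eq:pairing} with $A$ and $B$ interchanged, and~\eqref{eq:cross} is equivalent to
  \[
    ab = \tau'(b_1,a_1)\, b_2 a_2\, \tau'(Sb_3,a_3).
  \]
  So $(B,A,\tau')$ has the same double as $(A,B,\tau)$, with the grading reversed.  It also gives the same operation $\perp$, since Hopf ideals are stable under $S$.  We may therefore interchange $A$ and $B$ in our arguments.  Note also that, for Hopf subalgebras $X \subseteq A$ and $W \subseteq B$, the space $XW = WX$ is a Hopf subalgebra of $D$.
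\end{rem}

\begin{lem} \label{lem:vacuum}
  Every finite-dimensional graded simple $D$-module is one-dimensional, with $D$ acting by the counit.
\end{lem}

\begin{proof}
  Let $v$ be a nonzero homogeneous vector of maximal degree.  Then $v$ is a vacuum vector for $A$, that is, $A^+v=0$.  So the module is $Dv = Bv$.  Since $D^+ = B^+ + BA^+$, the graded submodule $D^+v$ equals $B^+v$.  This lies in degrees less than that of $v$, so it is a proper submodule, and hence is zero.
\end{proof}

For $z \in A$, define a linear map
\[
  \phi_z \colon D \to \kk, \qquad \phi_z(ab) = \ve(a) \tau(z,b), \quad a \in A,\ b \in B.
\]
It vanishes on $A^+D$.  By~\eqref{eq:cross} and~\eqref{eq:pairing}, we have
\begin{equation} \label{eq:phi}
  \phi_z(ba) = \tau(a_1,b_1) \tau(z,b_2) \tau(Sa_2,b_3) = \tau(\ad(a)z,b).
\end{equation}

The next lemma is an analogue of the description, in terms of commuting normal subgroups, of the fusion subcategories for the double of a finite group (see~\cite{NNW09}).

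\begin{lem} \label{lem:normal}
  Let $X \subseteq A$ and $W \subseteq B$ be normal Hopf subalgebras.  Then $XW$ is stable under $\ad(D)$ if and only if $[X,W^\perp] = 0$ and $[W,X^\perp] = 0$.
\end{lem}

\begin{proof}
  By Remark~\ref{rem:symmetry}, it is enough to show that $XW$ is stable under $\ad(B)$ if and only if $[X,W^\perp]=0$.  Since $W$ is normal, the former condition means that $\ad(B)X \subseteq XW$.

  For $y \in A$ and $b \in B$, let $c(y,b) = b_1 \tau(y,b_2) S(b_3) \in B$.  For $x \in X$, relation~\eqref{eq:cross} gives
  \[
    \ad(b)x = \tau(x_1,b_1)\, x_2\, c(Sx_3,b_2),
  \]
  and hence
  \[
    \tau(Sx_1,b_1) \ad(b_2)x_2 = x_1\, c(Sx_2,b).
  \]
  By the first equation, $c(X,B) \subseteq W$ implies $\ad(B)X \subseteq XW$.  The converse follows on applying $\ve \otimes \id \colon A \otimes B \to B$ to the second equation.

  Now consider the left action $u * y = u_2 y S^{-1}(u_1)$ of $A$ on itself.  We have
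  \[
    \tau(u,c(y,b)) = \tau(u_2,b_1) \tau(y,b_2) \tau(S^{-1}u_1,b_3) = \tau(u*y,b).
  \]
  Since $W$ is the annihilator of $A(W^\perp)^+$, we see that $c(X,B) \subseteq W$ if and only if $u*y = \ve(u)y$ for all $u \in W^\perp$ and $y \in X$.  This holds if $X$ and $W^\perp$ commute.  Conversely, it implies that they commute, because $uy = (u_2*y)u_1$.
\end{proof}

%
\section{Abelian extensions} \label{sec:abelian}
%

Throughout this section, we assume that $A$ is small.

\begin{defin}[Admissible pair]
  A pair $(Z,N)$ of normal Hopf subalgebras of $A$ is \emph{admissible} if
  \[
    Z \subseteq N, \qquad [Z,N] = 0, \qquad [N^\perp,Z^\perp] = 0.
  \]
\end{defin}

For example, $(\kk,A)$ is admissible.  The pair $(Z,Z)$ is admissible precisely when $Z$ is commutative and $A \hq Z$ is cocommutative.  Moreover, $(Z,N)$ is admissible for $A$ if and only if $(N^\perp,Z^\perp)$ is admissible for $B$.

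Given an admissible pair $(Z,N)$, we set
\[
  Y = N^\perp, \qquad L = Z^\perp, \qquad I = ZY, \qquad J = NL.
\]
Then $I \subseteq J$ are Hopf subalgebras of $D$, and both are stable under $\ad(D)$ by Lemma~\ref{lem:normal}.  Therefore
\[
  V = J^+ / \left( (J^+)^2 + I^+ \right)
\]
is a graded $D$-module under the adjoint action.  It is spanned by the images of $N^+/(N^+)^2$ and $L^+/(L^+)^2$, so it is finite-dimensional by Lemma~\ref{lem:small}.  We identify $V^*$ with the space of linear maps $\xi \colon J \to \kk$ that vanish on $I$ and satisfy
\begin{equation} \label{eq:derivation}
  \xi(xy) = \xi(x)\ve(y) + \ve(x)\xi(y), \quad x,y \in J.
\end{equation}

\begin{lem} \label{lem:nonzero}
  If $Z \ne N$, then $V \ne 0$.
\end{lem}

\begin{proof}
  Let $\pi \colon A \to A \hq Z$ be the quotient map.  By~\eqref{eq:coinv}, we have $\pi(N) \ne \kk$.  So, by Lemma~\ref{lem:central}, there is a $z \in N^+$ such that $\pi(z)$ is nonzero, primitive, and central in $\pi(N)$.  Recall that $\tau$ induces a nondegenerate pairing between $A \hq Z$ and $L$.  Thus $\phi_z$ is nonzero on $L$, and satisfies~\eqref{eq:derivation} for $x,y \in L$.  Since $\pi(\ad(n)z) = \ve(n)\pi(z)$ for $n \in N$, equation~\eqref{eq:phi} gives
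  \[
    \phi_z(ln) = \ve(n) \phi_z(l), \quad l \in L,\ n \in N.
  \]

  Let $n,n' \in N$ and $l,l' \in L$, and let $l'' \in L$ be congruent to $ln'$ modulo $N^+L$.  Then $\ve(l'') = \ve(n')\ve(l)$ and $\phi_z(l'') = \ve(n')\phi_z(l)$.  Hence
  \begin{align*}
    \phi_z(nl\,n'l') = \ve(n) \phi_z(l''l') &= \ve(n)\ve(n') \big( \phi_z(l)\ve(l') + \ve(l)\phi_z(l') \big) \\
    &= \phi_z(nl) \ve(n'l') + \ve(nl) \phi_z(n'l').
  \end{align*}
  Finally, $\phi_z$ vanishes on $I$, since $z \in N^+$ and $Y = N^\perp$.  So the restriction of $\phi_z$ to $J$ is a nonzero element of $V^*$.
\end{proof}

\begin{lem} \label{lem:shrink}
  Suppose that $\xi \in V^*$ is nonzero and homogeneous, vanishes on $L$, and satisfies
  \begin{equation} \label{eq:invariant}
    \xi(\ad(d)x) = \ve(d) \xi(x), \quad d \in D,\ x \in J.
  \end{equation}
  Then there is an admissible pair $(Z,N')$ with $N' \subsetneq N$.
\end{lem}

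\begin{proof}
  Define $\partial \colon J \to J$ by $\partial(x) = x_1 \xi(x_2)$.  This is a homogeneous derivation that preserves $N$ and vanishes on $Z$ and $L$.  Let $N' = N \cap \ker \partial$.  Then $N'$ is a graded subalgebra containing $Z$, and $\ker \partial = N'L$.  We have $N' \ne N$, since $\ve \partial = \xi \ne 0$.

  By~\eqref{eq:ad} and~\eqref{eq:invariant}, for $d \in D$ and $x \in J$, we have
  \[
    \partial(\ad(d)x) = d_1 x_1 S(d_3)\, \xi(\ad(d_2)x_2) = \ad(d) \partial(x).
  \]
  Therefore $N'L$ is stable under $\ad(D)$, and $N'$ is stable under $\ad(A)$.

  We claim that $N'$ is a subcoalgebra.  Since $\Delta \partial = (\id \otimes \partial)\Delta$, we have $\Delta(N') \subseteq N \otimes N'$.  For the other side, let $n \in N$ and $b \in B$.  As in the proof of Lemma~\ref{lem:normal},
  \[
    \ad(b)n = \tau(n_1,b_1)\, n_2\, c(Sn_3,b_2), \quad \text{with } c(N,B) \subseteq L.
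  \]
  Note that $\ve(c(y,b)) = \tau(y,b)$.  So applying $\xi$ gives
  \[
    \ve(b)\xi(n) = \tau(n_1,b_1)\, \xi(n_2)\, \tau(Sn_3,b_2) = \tau\big( n_1 \xi(n_2) S(n_3), b \big).
  \]
  As $b$ is arbitrary, $n_1 \xi(n_2) S(n_3) = \xi(n)1$ for all $n \in N$, and hence $n_1\xi(n_2) = \xi(n_1)n_2$.  Thus we also have $\Delta\partial = (\partial \otimes \id)\Delta$ on $N$, so that $\Delta(N') \subseteq N' \otimes N$.  This proves the claim.

  We have shown that $N'$ is a normal Hopf subalgebra of $A$.  Since $N'L$ is stable under $\ad(D)$, Lemma~\ref{lem:normal} tells us that $(Z,N')$ is admissible.
\end{proof}

\begin{prop} \label{prop:step}
  If $(Z,N)$ is admissible and $Z \ne N$, then there is an admissible pair $(Z',N') \ne (Z,N)$ with $Z \subseteq Z' \subseteq N' \subseteq N$.
\end{prop}

\begin{proof}
  By Lemma~\ref{lem:nonzero}, the module $V$ has a graded simple quotient.  So, by Lemma~\ref{lem:vacuum}, there is a nonzero homogeneous $\xi \in V^*$ satisfying~\eqref{eq:invariant}.  Since $N^+$ lies in positive degrees and $L^+$ lies in negative degrees, $\xi$ vanishes on $L$ or on $N$.  In the first case, we apply Lemma~\ref{lem:shrink}.  In the second case, we apply it to the admissible pair $(Y,L)$ for $B$, which has the same $I$, $J$, and $V$ by Remark~\ref{rem:symmetry}.  This gives an admissible pair $(Y,L')$ with $L' \subsetneq L$, and we take $(Z',N') = ((L')^\perp,N)$.
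\end{proof}

\begin{theo} \label{theo:abelian}
  Let $H$ be a connected graded Hopf algebra.  Suppose that one of the following conditions holds:
  \begin{enumerate}
    \item The field $\kk$ has characteristic zero and $\GK H$ is finite.
    \item The algebra $H$ is finite-dimensional.
  \end{enumerate}
  Then $H$ has a commutative normal graded Hopf subalgebra $Z$ such that $H \hq Z$ is cocommutative.
\end{theo}

\begin{proof}
  By Lemma~\ref{lem:small}, we can take $A = H$.  Order the admissible pairs by declaring that $(Z,N) \le (Z',N')$ if $Z \subseteq Z'$ and $N' \subseteq N$.  If $\{(Z_i,N_i)\}$ is a nonempty chain, then $(\bigcup_i Z_i, \bigcap_i N_i)$ is admissible, since it agrees with a member of the chain in any bounded range of degrees.  So there is a maximal admissible pair $(Z,N)$.  By Proposition~\ref{prop:step}, we have $Z = N$.
\end{proof}

\begin{rem}
  In characteristic zero, $Z$ is the coordinate ring of a unipotent group, and $H \hq Z = U(\fq)$ for the finite-dimensional, positively graded Lie algebra $\fq = P(H \hq Z)$, by the Milnor--Moore theorem.  In the finite-dimensional case, $Z$ and the dual of $H \hq Z$ are coordinate rings of infinitesimal unipotent group schemes.
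\end{rem}

%
\section{Primitive quotients} \label{sec:primitive}
%

For the remainder of the paper, $\kk$ has characteristic zero.  In this section, we fix a small Hopf algebra $H = A$ and a commutative normal Hopf subalgebra $Z$ with cocommutative quotient $\pi \colon H \to H \hq Z = U(\fq)$.  We let $Y = Z^\perp$.  Then $B \hq Y$ is cocommutative, so it equals $U(\fk)$ for a finite-dimensional, negatively graded Lie algebra $\fk$.

The adjoint action of $H^+$ raises degrees, so the following lemma is not a formal consequence of the grading.

\begin{lem} \label{lem:loc-nilp}
  For each $z \in Z$, there is an $m$ such that $\ad((H^+)^m)z = 0$.
\end{lem}

\begin{proof}
  The Hopf subalgebra $I = ZY$ is stable under $\ad(D)$.  By~\eqref{eq:ad} and an application of the antipode, we have $DI^+ = I^+D$ and $BI^+ = I^+B$.  Hence
  \[
    DI^+ = AI^+B = AZ^+B + AY^+B.
  \]
  So the Hopf algebra $U = D/DI^+$ is isomorphic to $U(\fq) \otimes U(\fk)$ as a coalgebra.  Its Lie algebra of primitive elements is therefore $\fg = \fq \oplus \fk$, and each homogeneous element of $\fg$ lies in $\fq$ or in $\fk$.  Since $U$ is generated by $\fg$, the adjoint action makes $\fg$ a finite-dimensional graded $D$-module.  By Lemma~\ref{lem:vacuum}, its composition factors are trivial.  Thus $\fg$ is nilpotent, say of class at most $c$, where $c \ge 1$.

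  Consider a product of $m$ homogeneous elements of $\fg$.  By moving factors from $\fq$ to the left, we can write it as a linear combination of products $y_1 \dotsm y_s$ in which the factors from $\fq$ precede those from $\fk$, and the $y_i$ are nonzero iterated commutators whose lengths add up to $m$.  Each length is at most $c$, so $s \ge m/c$.  Thus
  \begin{equation} \label{eq:straighten}
    (U^+)^m \subseteq \fq U + \sum_{s \ge m/c} (U(\fk)^+)^s.
  \end{equation}

  Now let $z \in Z$ be homogeneous and $m > c \deg z$.  Since $Z = Y^\perp$, the map $\phi_z$ factors through $U$.  It vanishes on $\fq U$, and it vanishes on $(U(\fk)^+)^s$ when $s > \deg z$.  So it vanishes on $(U^+)^m$ by~\eqref{eq:straighten}.  For $a \in (H^+)^m$, equation~\eqref{eq:phi} now gives $\tau(\ad(a)z,b) = \phi_z(ba) = 0$ for all $b \in B$.  Hence $\ad(a)z = 0$.
\end{proof}

Define
\[
  \fL = \{x \in H \mid \pi(x_1) \otimes x_2 = 1 \otimes x + \bar x \otimes 1 \text{ for some } \bar x \in \fq\}.
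\]

\begin{lem} \label{lem:L}
  The space $\fL$ is a graded Lie subalgebra of $H$ that generates $H$ as an algebra.  The map $x \mapsto \bar x$ is a surjective homomorphism $\fL \to \fq$ with kernel $Z$.  For $x \in \fL$, the operator $[x,-]$ is locally nilpotent on $Z$.
\end{lem}

\begin{proof}
  Since $(\pi \otimes \id)\Delta$ is a homomorphism of graded algebras, $\fL$ is a graded Lie subalgebra and $x \mapsto \bar x$ is a homomorphism.  Its kernel is $Z$ by~\eqref{eq:coinv}, and it is surjective by~\eqref{eq:free}.  The subalgebra $H'$ generated by $\fL$ contains $Z$ and maps onto $U(\fq)$.  So $H = H' + HZ^+$, and $H = H'$ by induction on degree.

  Because $Z$ is commutative, the adjoint action of $H$ on $Z$ factors through $\pi$.  For $x \in \fL$ and $z \in Z$, the first identity of~\eqref{eq:ad} thus reads $xz = zx + \ad(\bar x)z$.  The last assertion then follows from Lemma~\ref{lem:loc-nilp}.
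\end{proof}

\begin{lem} \label{lem:Lie}
  Let $\mathfrak{M}$ be a Lie algebra with an abelian ideal $C$ such that $\mathfrak{M}/C$ is finite-dimensional, nilpotent, and spanned by elements that act locally nilpotently on $C$.  Then every finitely generated subalgebra of $\mathfrak{M}$ is finite-dimensional and nilpotent.
\end{lem}

\begin{proof}
  Choose $x_1,\dotsc,x_r \in \mathfrak{M}$ that act locally nilpotently on $C$ and map to a basis of $\mathfrak{M}/C$.  By the Poincar\'e--Birkhoff--Witt theorem, each finite subset of $C$ lies in a finite-dimensional $\mathfrak{M}/C$-submodule $C'$.  By Lie's theorem, the action on $C'$ is triangular over the algebraic closure of $\kk$.  The diagonal entries vanish on each $x_i$, so the action is strictly triangular.  If $C'$ is large enough, then $C' + \sum_i \kk x_i$ is a subalgebra containing any given finite subset of $\mathfrak{M}$, and this subalgebra is nilpotent.
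\end{proof}

We recall the following results of Dixmier and Nouaz\'e--Gabriel (see~\cite[Th.~3.7.2, \S4.7]{Dix96}).  Suppose $R$ is a prime quotient of the enveloping algebra of a finite-dimensional nilpotent Lie algebra, with center $C$.  Then $R$ is a domain, and
\begin{equation} \label{eq:Dixmier}
  R \otimes_C F \cong \Weyl_r \otimes F \quad \text{for some } r \ge 0,
\end{equation}
where $F$ is the field of fractions of $C$.  If $R$ is primitive, then $C$ is a finite field extension of $\kk$.

\begin{theo} \label{theo:Weyl}
  Let $H$ be a connected graded Hopf algebra of finite Gelfand--Kirillov dimension over a field of characteristic zero.
  \begin{enumerate}
    \item \label{item:quotient} There is a surjective homomorphism of graded algebras $U(\fn) \to H$, where $\fn$ is a finite-dimensional, positively graded (hence nilpotent) Lie algebra.
    \item Every prime quotient of $H$ is a domain, and becomes a Weyl algebra over a field after inverting its nonzero central elements.
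    \item Every primitive quotient of $H$ is a Weyl algebra over a finite extension of $\kk$.  In particular, every primitive ideal of $H$ is maximal.
  \end{enumerate}
\end{theo}

\begin{proof}
  A subalgebra $Z$ as above exists by Theorem~\ref{theo:abelian}.  Let $\fn$ be the Lie subalgebra of $\fL$ generated by homogeneous lifts of a homogeneous basis of $\fq$, together with finitely many homogeneous generators of $Z$ of positive degree.  By Lemmas~\ref{lem:L} and~\ref{lem:Lie}, $\fn$ is finite-dimensional and generates $H$.  This proves~\eqref{item:quotient}, and the other parts follow from the results just recalled.
\end{proof}

\begin{cor} \label{cor:orbit}
  Suppose $\kk$ is algebraically closed, and let $\fn$ be as in the proof of Theorem~\ref{theo:Weyl}.  There is a closed subvariety $\Omega \subseteq \fn^*$, stable under the coadjoint action and isomorphic to an affine space of dimension $\GK H$, such that the primitive ideals of $H$ are in bijection with the coadjoint orbits in $\Omega$.
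\end{cor}

\begin{proof}
  The space $C = \fn \cap Z$ is an abelian ideal of $\fn$ with quotient $\fq$.  Let $\fp$ be the kernel of the surjection $\Sym C \to Z$.  It is stable under $\fn$, and realizes $\Spec Z$ as a closed invariant subvariety of $C^*$.  The algebra $U(\fn)/\fp U(\fn)$ maps onto $H$ and has the same Hilbert series as $Z \otimes U(\fq)$.  So it is isomorphic to $H$, by~\eqref{eq:free}.

  The Dixmier map $f \mapsto I(f)$ gives a bijection from the coadjoint orbits of $\fn$ to the primitive ideals of $U(\fn)$, and $I(f) \cap \Sym C$ is the vanishing ideal of the orbit of $f|_C$ (see~\cite[Ch.~6]{Dix96}).  Thus $I(f)$ contains $\fp$ if and only if $f$ lies in
  \[
    \Omega = \{f \in \fn^* \mid f|_C \in \Spec Z\} \cong \Spec Z \times \fq^*.
  \]
  This is an affine space, since $Z$ is a polynomial algebra.  Its dimension is $\GK H$ by~\eqref{eq:free} and Lemma~\ref{lem:small}.
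\end{proof}

%
\section{The Heisenberg double} \label{sec:Heis}
%

Let $H^*$ be the graded dual of $H$, now with its usual multiplication.  The \emph{Heisenberg double} $\fh(H)$ is the vector space $H \otimes H^*$, with both factors as subalgebras and with
\begin{equation} \label{eq:Heis}
  xa = \langle x_1,a_2 \rangle\, a_1 x_2, \quad a \in H,\ x \in H^*.
\end{equation}
It acts on the Fock space $H$, where $H$ acts by left multiplication and $x \cdot a = \langle x,a_2 \rangle a_1$.  This representation is faithful (see~\cite[Th.~2.11]{SY15} or~\cite[Th.~4.3]{RS15}).

\begin{theo}
  If $H$ is a connected graded Hopf algebra of finite Gelfand--Kirillov dimension $n$ over a field of characteristic zero, then $\fh(H) \cong \Weyl_n$ as algebras.
\end{theo}

\begin{proof}
  We keep the notation of Section~\ref{sec:primitive}, except that we view $Y$ as a Hopf subalgebra of $H^*$, with quotient map $\pi' \colon H^* \to H^* \hq Y = U(\fk')$.  Applying Lemma~\ref{lem:L} to $Y \subseteq H^*$, and then applying the antipode, we see that
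  \[
    \fL' = \{x \in H^* \mid x_1 \otimes \pi'(x_2) - x \otimes 1 \in 1 \otimes \fk'\}
  \]
  generates $H^*$, maps onto $\fk'$ with kernel $Y$, and acts locally nilpotently on $Y$.

  By~\eqref{eq:Heis}, the subalgebra $ZY \subseteq \fh(H)$ is commutative, and the map
  \[
    \rho \colon \fh(H) \to U(\fq) \otimes \fh(H) \otimes U(\fk'), \qquad \rho(ax) = \pi(a_1) \otimes a_2x_1 \otimes \pi'(x_2),
  \]
  is an algebra homomorphism.  By~\eqref{eq:coinv}, we have $\rho(u) = 1 \otimes u \otimes 1$ if and only if $u \in ZY$.  Hence $\mathfrak{M} = \fL + \fL' + ZY$ is the set of all $u$ such that
  \[
    \rho(u) - 1 \otimes u \otimes 1 \in \fq \otimes 1 \otimes 1 + 1 \otimes 1 \otimes \fk'.
  \]
  So $\mathfrak{M}$ is a Lie algebra, with abelian ideal $ZY$ and quotient $\fq \times \fk'$.

  For $a \in \fL$, the derivation $[a,-]$ of $ZY$ is locally nilpotent on $Z$.  By~\eqref{eq:Heis}, it maps $Y \cap H_m^*$ into $\sum_{j<m} Z (Y \cap H_j^*)$.  The elements on which a derivation is locally nilpotent form a subalgebra, so induction on $m$ shows that $[a,-]$ is locally nilpotent on $ZY$.  The same argument applies to the elements of $\fL'$.  Since $\fh(H)$ is generated by finitely many elements of $\mathfrak{M}$, Lemma~\ref{lem:Lie} shows that it is a quotient of the enveloping algebra of a finite-dimensional nilpotent Lie algebra.

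  The Fock space is generated by $1$, and its only vectors annihilated by $(H^*)^+$ are the scalars.  Since $(H^*)^+$ lowers degrees, every nonzero submodule contains such a vector.  Thus the Fock space is simple, with endomorphism ring $\kk$.  It follows that $\fh(H)$ is primitive with center $\kk$, and so $\fh(H) \cong \Weyl_r$ for some $r$, by~\eqref{eq:Dixmier}.  The decomposition $\fh(H) = H \otimes H^*$ and Lemma~\ref{lem:small} give $2r = \GK \fh(H) \ge 2n$.  On the other hand, the Fock space has Gelfand--Kirillov dimension at most $n$, so $r \le n$ by Bernstein's inequality (see~\cite[Ch.~8]{KL00}).
\end{proof}

%
\section{Two examples} \label{sec:examples}
%

The Hopf algebra of~\cite{BGZ19} has generators $a,b,c,z,w$, of degrees $1,1,2,3,3$.  Up to sign, the nonzero commutators of generators are
\[
  [a,b] = c, \qquad [z,w] = \tfrac{1}{3}c^3.
\]
The elements $a$, $b$, and $c$ are primitive, while
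\begin{gather*}
  \Delta(z) = z \otimes 1 + 1 \otimes z + a \otimes c - c \otimes a, \\
  \Delta(w) = w \otimes 1 + 1 \otimes w + b \otimes c - c \otimes b.
\end{gather*}
Here we can take $Z = \kk[c]$.  Then $\fq$ is abelian of dimension four, and $\fn$ has basis $a,b,c,z,w,c^3$.  So this algebra, which is not an enveloping algebra, is a quotient of the enveloping algebra of a product of two three-dimensional Heisenberg Lie algebras.  When $\kk$ is algebraically closed, its primitive quotients are $\kk$, where $c$ vanishes, and $\Weyl_2$, where it does not.

On the other hand, the Malvenuto--Reutenauer Hopf algebra $H$ of permutations is connected graded, is not cocommutative, and is a free algebra on infinitely many homogeneous generators (see~\cite{PR95}).  Suppose $Z \ne \kk$ is a commutative normal Hopf subalgebra.  By Bergman's centralizer theorem~\cite{Ber69}, we have $Z \subseteq \kk[t]$ for some homogeneous $t$ of positive degree.  Then $HZ^+ = Z^+H \subseteq tH$.  This is impossible, as one sees on multiplying a nonzero element of $Z^+$ on the left by a free generator that does not occur in $t$.  Hence $H$ is not an abelian extension, and the finiteness hypothesis in Theorem~\ref{theo:abelian} cannot be dropped.

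\end{document}
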